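\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{block}[thm]{}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sev}{Sev}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Hu}{\mathcal{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\un}{\underline{n}}
\newcommand{\tY}{\widetilde{Y}}

\begin{document}
\title{\bf Severi varieties of cameral curves for arbitrary Weyl groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the Severi problem for the cameral curves over $\PP^1$ of an
arbitrary Weyl group, and determine all irreducible components of Ng\^o's
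$\delta$-strata of the Hitchin base over $\PP^1$. This extends Harris'
irreducibility theorem from type $A$ to every root system. Over a curve of
any genus, and in large degree, we show that the Severi varieties have the
same components as the Hurwitz spaces, whatever the number of nodes.
\end{abstract}

\section*{Introduction}
Two classical irreducibility theorems concern curves spread over a line. The
theorem of Clebsch and Hurwitz deals with abstract simple coverings of
$\PP^1$. The second, asserted by Severi in 1921 and proved by Harris
\cite{Ha}, deals with coverings given by an equation
$y^d+a_2(z)y^{d-2}+\cdots+a_d(z)=0$ with $\deg a_j\le j$: the irreducible
nodal plane curves of given degree and genus form an irreducible variety. The
second statement lies deeper, because the coverings which admit such an
equation usually form a subvariety of large codimension in the Hurwitz space,
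about which the braid group says nothing directly.

Kanev \cite{Ka} extended the first theorem from $S_d$ to every Weyl group
$W$. The $W$-coverings met in integrable systems and in the theory of
generalized Prym varieties usually come with equations. They are the
\emph{cameral curves} \cite{Do}, parametrized by the Hitchin base
$\A=\bigoplus_jH^0(B,L^{d_j})$, where $L$ is a line bundle on a curve $B$ and
the $d_j$ are the degrees of $W$. Ng\^o \cite{Ng} stratified the locus of
reduced cameral curves by an invariant $\delta$, which in type $A$ is the
difference between the arithmetic and the geometric genus of the spectral
curve. His proof of the fundamental lemma uses lower bounds for the
codimension of the strata. The Severi problem for $W$ asks for their
irreducible components.

We solve this problem for $B=\PP^1$, every $W$ and every $L$ of positive
degree. By Theorem~\ref{main} the components are classified by two invariants
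of the general member: its monodromy group, which may be any reflection
subgroup of $W$, and the number of branch points in each conjugacy class of
that subgroup. In particular \emph{the irreducible nodal cameral curves with
given branching data form an irreducible variety} (Corollary~\ref{irr}). For
$W=S_d$ and $\deg L=1$ this is Harris' theorem, and for $\deg L$ large it
gives back Kanev's. The proof rests on a result valid over a curve $B$ of any
genus $q$ once $\deg L\ge 2q+1$: every component of the stratum $\delta=k$
has codimension exactly $k$, its general member is nodal, and its closure
among reduced cameral curves is a union of components of strata
(Proposition~\ref{nodal} and Theorem~\ref{frontier}). In
Theorem~\ref{genus} we deduce that for any $B$, and $\deg L$ above a bound
which depends only on $W$ and $q$, the Severi varieties and the Hurwitz spaces
have the same components.

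To our knowledge the problem has been treated before only in type $A$. There
Shevchishin \cite{Sh2} and Tyomkin \cite{Ty} dealt with Hirzebruch surfaces,
Bujokas \cite{Bu} with the product of $\PP^1$ and an elliptic curve, and
Christ, He and Tyomkin \cite{CHT} with plane curves in any characteristic. We
follow Severi's plan of degenerating to a totally split curve. The device of
forcing $\delta$ to grow by gathering branch points in one fibre is
Shevchishin's \cite{Sh1}; a detailed account has just been given by Li, Li and
Sun \cite[\S2]{LLS}. For plane curves that argument ends with a singularity
$y^2=z^{2m}$, whose deformations are explicit. A cameral curve does not come
with an ambient surface, and no such normal form is available. We show
instead that the colliding branch points carry a Prym variety of dimension $0$
or $1$. The first case is settled by a lemma of Lewis and Reiner \cite{LR} on
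the Hurwitz action. The second, of which six reflections generating $W(D_4)$
with product $-1$ give an example, is settled by means of the modular
discriminant. That step needs the root lattice, and we leave open the case of
non-crystallographic Coxeter groups. The canonical bundle $L=K_B$ is also
outside our range.

\section{Severi varieties and Weyl groups}
We work over $\CC$. Throughout, $B$ is a smooth connected projective curve of
genus $q$, and $L$ is a line bundle on $B$ of degree
\[
\ell\ge 2q+1 .
\]

\begin{block}\label{weyl}
Let $R$ be a reduced root system of rank $r$, let $V$ be its complexified span
and $W$ its Weyl group. Fix an invariant nondegenerate symmetric bilinear form
$(\;,\;)$ on $V$. Let $T\subset W$ be the set of reflections and $N=|T|$. For
$w\in W$ put $\rk w=\codim V^w$. For a subgroup $G$ let $V_G$ be the
orthogonal complement of $V^G$, and put $\rk G=\dim V_G$. Two tuples are
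\emph{braid-equivalent} if they are related by moves
$(t,t')\mapsto(tt't^{-1},t)$ on adjacent entries and their inverses. We use
the following known facts.

(a)\quad The least number of reflections with product $w$ is $\rk w$. A
product of $m$ reflections has rank $m$ if and only if their roots are
linearly independent \cite[Lemmas 2 and 3]{Ca}. In any case its rank has the
parity of $m$.

(b)\quad A tuple of reflections with product $w$ is braid-equivalent to one
which consists of pairs $(t,t)$ followed by $\rk w$ further reflections
\cite[Corollary 1.4]{LR}. For $w=1$ this is \cite[Proposition 2.3]{Ka}.

(c)\quad A \emph{Nielsen transformation} of a set of reflections replaces two
elements $t,t'$ by $t,tt't$. Every set of reflections can be carried by such
transformations to a system of simple reflections of the group it generates
\cite[Theorem 1.14]{Ka}.

(d)\quad Two tuples of reflections with product $1$ which generate $W$ and
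have the same number of entries in each conjugacy class are braid-equivalent
\cite[Theorem 2.7]{Ka}.
\end{block}

\begin{block}\label{bundles}
A \emph{$W$-covering} $\pi:X\to B$ is a smooth, possibly disconnected curve
with an action of $W$ which is free on a general fibre and has quotient $B$.
Let $w_x$ be the local monodromy at $x\in B$, and put
$n(X)=\sum_x\rk w_x$. We regard equivariant meromorphic maps $X\to V$ as
multivalued functions on $B$. In a coordinate $z$ centred at $x$, a branch of
such a function is a series
\[
\sum_{s\in\mathbb{Q}}v_sz^s,\qquad w_xv_s=e^{2\pi is}v_s .
\]
Let $E^-$ be the sheaf of those functions whose exponents are everywhere
$\ge0$, and $E^+$ the sheaf of those whose exponents are everywhere $>-1$.
Thus
\[
E^-=(\pi_*\mathcal{O}_X\otimes V)^W,\qquad
E^+\otimes K_B=(\pi_*K_X\otimes V)^W .
\]
These are vector bundles of rank $r$, and $(\;,\;)$ makes $E^+$ the dual of
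$E^-$. The inclusion $E^-\subset E^+$ has colength $n(X)$, so
$\deg E^{\pm}=\pm n(X)/2$. We abbreviate $E^\pm\otimes L$ to $E^\pm L$. The
same definitions apply to a subgroup $G$ acting on $V_G$.
\end{block}

\begin{lem}\label{van}
Let $Z$ be an effective divisor of degree $e\ge0$ on $B$.
\renewcommand{\theenumi}{\roman{enumi}}
\begin{enumerate}
\item If $\ell-e\ge2q-1$, then $H^1(E^+L(-Z))=0$.
\item If $\ell-e\ge2q-1+n(X)/2$, then $H^1(E^-L(-Z))=0$.
\end{enumerate}
\end{lem}
\begin{proof}
Since $\pi^*E^-$ is a subsheaf of a trivial bundle, every subsheaf of $E^-$
has degree $\le0$. By duality every subsheaf of $E^+$ has degree
$\le n(X)/2$. If one of the two groups were nonzero, Serre duality would embed
a line bundle of degree $\ell-e-2q+2$ in $E^-$, respectively in $E^+$.
\end{proof}

\begin{block}\label{base}
Let $\chi:V\to V/W\cong\CC^r$ be given by basic invariants of degrees
$d_1,\ldots,d_r$, and let $\Delta$ be the polynomial on $V/W$ defined by
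$\prod_{\alpha\in R}(\alpha,\cdot)$. A point $a$ of
$\A=\bigoplus_jH^0(B,L^{d_j})$ is a section of $(V\otimes L)/W$, and its
preimage in the total space of $V\otimes L$ is the \emph{cameral curve} of
$a$. Let $\A^\heartsuit$ be the open set where the section $\Delta(a)$ of
$L^{2N}$ is not identically zero. For $a\in\A^\heartsuit$ the normalization
$X_a$ of the cameral curve is a $W$-covering, with a section
$u\in H^0(E^-L)$ such that $\chi(u)=a$. Conversely, if $X$ is a $W$-covering,
$u\in H^0(E^-L)$ and $a=\chi(u)$ lies in $\A^\heartsuit$, then $X\cong X_a$.
Put
\[
\delta(a)=\ell N-\tfrac12\,n(X_a),\qquad
\A_k=\{a\in\A^\heartsuit\mid\delta(a)=k\}.
\]
By Bezrukavnikov's formula \cite{Be} this is the invariant $\delta$ of
\cite{Ng}. It is locally constant on any subvariety along which the zeros of
$\Delta(a)$ have constant multiplicities, and it is upper semicontinuous since
$\rk$ is subadditive. So the strata $\A_k$ are locally closed subvarieties.
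From $\sum d_j=N+r$ and Lemma~\ref{van} we get, for $X=X_a$,
\begin{equation}\label{dim}
h^0(E^+L)=\tfrac12\,n(X)+r(\ell+1-q)=\dim\A-\delta(a).
\end{equation}
\end{block}

\begin{dfn}
A point $a\in\A^\heartsuit$ is \emph{nodal} if every zero $x$ of $\Delta(a)$
has order at most $2$ and $u(x)$ is orthogonal to only one pair of roots
$\pm\alpha$. The double zeros are called the \emph{nodes} of $a$.
\end{dfn}

This is an open condition. Near such a zero $\Delta(a)$ is a unit times
$(\alpha,u)^2$. The simple zeros are the branch points of $X_a$, and their
local monodromies are reflections. Over a node the cameral curve has ordinary
double points. The number of nodes is $\delta(a)$.

\begin{block}\label{tangent}
Consider a holomorphic family of pairs $(X_\tau,u_\tau)$, with
$u_\tau\in H^0(E^-L)$, in which the branch points do not collide. Near a
branch point $x(\tau)$, or any moving point which avoids them, one has
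$u_\tau=\sum_{s\ge0}v_s(\tau)(z-x(\tau))^s$. Let $\xi$ be the derivative of
$u_\tau$ with respect to $\tau$ at fixed $z$. Then
\begin{equation}\label{xi}
\xi+\dot x\,\partial_zu=\sum_{s\ge0}\dot v_s\,(z-x)^s .
\end{equation}
Hence $\xi\in H^0(E^+L)$, and $\xi$ is a section of $E^-L$ near every branch
point which stays fixed. The derivative of $\chi(u_\tau)$ is $d\chi_u(\xi)$.
This applies near a general point $a$ of any irreducible analytic subvariety
$Z\subset\A^\heartsuit$, and identifies $T_aZ$ with a subspace of
$H^0(E^+L)$.
\end{block}

For plane curves the next statement is a theorem of Zariski \cite{Za}.

\begin{pro}\label{nodal}
Every irreducible component of $\A_k$ has codimension $k$ in $\A$, and its
general point is nodal.
\end{pro}
\begin{proof}
By \S\ref{tangent} and \eqref{dim} the codimension is at least $k$. For the
opposite inequality we construct deformations of a given $a\in\A_k$.

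Let $x$ be a branch point of $X_a$, let $w=w_x$ and $m=\rk w$. Write
$w=t_1\cdots t_m$ with $t_i\in T$, and let $G=\langle t_1,\ldots,t_m\rangle$,
so that $V^G=V^w$. The braid orbit of $(t_1,\ldots,t_m)$ defines a finite
unramified covering of the space of reduced divisors of degree $m$ on $\CC$.
Let $P_x\to\Sym^m\CC$ be its normal finite extension. Each $\sigma\in P_x$
defines a $G$-covering of $\PP^1$ with a marked sheet near $\infty$ and with
monodromy $w$ along a large circle. (Over a nonreduced divisor, take the
covering which agrees with the nearby ones outside small discs.) By
\S\ref{weyl}(a), the ranks of its local monodromies at the points of $\CC$ add
up to $m$. The bundle $E^-$ of this covering and of $V_G$ therefore has rank
$m$ and degree $-m$. It has no sections, since $w$ fixes no nonzero vector of
$V_G$, so it is isomorphic to $\mathcal{O}(-1)^m$.

Choose a basis $v_i$ of $V_G$ with $wv_i=e^{2\pi is_i}v_i$ and $0<s_i<1$. It
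follows that over $\CC$ this bundle has unique sections $e_i(\sigma)$ with
$e_i(\sigma)=v_iz^{s_i}+o(1)$ as $z\to\infty$, and that they form a frame.
They depend holomorphically on $\sigma$ over the reduced divisors. They are
locally bounded on $P_x$: otherwise, dividing by the maximum on a large circle
and passing to a limit, we would obtain by the maximum principle a nonzero
section over all of $\PP^1$. By uniqueness they are continuous in $\sigma$,
and by normality holomorphic. At a point $\sigma_x$ over the divisor
$m\cdot0$ we have $e_i=v_iz^{s_i}$.

Let $P$ be a neighbourhood of $(\sigma_x)_x$ in $\prod_xP_x$. It has dimension
$n=n(X_a)$. For $\sigma\in P$ replace $X_a$, over a small disc about each $x$,
by the $W$-covering induced from the one just described. We obtain coverings
$X_\sigma$ of $B$ with $n(X_\sigma)=n$. The frames $e_i$, completed by bases
of the spaces $V^G$, make their bundles $E^-$ into a vector bundle on
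$P\times B$. So the pairs $(\sigma,u)$ with $u\in H^0(E^-L)$ form an analytic
space whose dimension at every point is at least
\[
n+\big(-\tfrac12n+r(\ell+1-q)\big)=\dim\A-k .
\]
Near the original pair, the map $(\sigma,u)\mapsto\chi(u)$ has finite fibres
and takes values in $\A_k$. This proves the first assertion.

At a general point $a$ of a component the tangent space is thus all of
$H^0(E^+L)$, which generates $E^+L$ by Lemma~\ref{van}. Let $x$ be a zero of
$\Delta(a)$, of order $d$, and let now $G$ denote the stabilizer of $u(x)$.
Both $d$ and $G$ are constant along the component near $a$, so
$\dot v_0\in V^G$ in \eqref{xi}. Hence the $V_G$-component of every tangent
vector $\xi$ is, in the fibre of $E^+L$ at $x$, a multiple of that of
$\partial_zu$. It follows that $\rk G=1$, say $G=\{1,s_\alpha\}$. Moreover
$(\alpha,\xi)$ has order at least $d/2-1$ at $x$, and since the $\xi$ generate
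$E^+L$ we must have $d/2-1\le0$. So $a$ is nodal.
\end{proof}

\begin{block}\label{smoothing}
Let $a$ be nodal, with nodes $x_1,\ldots,x_k$. For $a'$ near $a$ the section
$\Delta(a')$ has two zeros near $x_i$. Let $\epsilon_i(a')$ be the square of
their difference. Any $\dot a\in\A$ equals $d\chi_u(\xi)$ for a unique
equivariant meromorphic $\xi$. Near a zero of $\Delta(a)$ we may use
$f=(\alpha,u)^2$ and the projection of $u$ to $\alpha^\perp$ as coordinates on
$V/W$, and then $(\alpha,\xi)=\dot f/2(\alpha,u)$. So $\xi$ lies in $E^+L$ at
the branch points, and it does so at $x_i$ exactly when
$d\epsilon_i(\dot a)=0$. By \eqref{dim} the $d\epsilon_i$ are independent.

Thus $\A_k$ is smooth at $a$, and the nodes can be smoothed independently. For
a set $S$ of nodes, the points near $a$ at which $\epsilon_i\ne0$ exactly for
$x_i\in S$ lie on one component of $\A_{k-|S|}$. We denote it by $Y(a,S)$.
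Every component of a stratum which has $a$ in its closure is of this form. The
component $Y(a,S)$ does not change when $(a,S)$ varies continuously with a
constant number of nodes, and $Y(a,S)=Y(a',S-S')$ if $a'$ arises from $a$ by
smoothing a subset $S'\subset S$.

Fix a branch of $u$ at a base point, and let $M\subset W$ be its monodromy
group. Continuation to a node singles out a reflection $t=s_\alpha$, well
defined up to conjugation by $M$. We call this $M$-class, or any element of
it, the \emph{type} of the node. Smoothing the node creates two branch points
with monodromies $(t,t)$ and replaces $M$ by $\langle M,t\rangle$. If
$C\subset T$ is an $M$-class, then $\prod_{s_\alpha\in C}(\alpha,u)$ is a
section of $L^{2|C|}$ on $B$. So the number of nodes of type $C$ is
\begin{equation}\label{count}
\ell\,|C|-n_C/2,
\end{equation}
where $n_C$ is the number of branch points with monodromy in $C$.
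\end{block}

\begin{lem}\label{swap}
Let $a$ be nodal with $n$ branch points. Suppose $\ell\ge2q+1+n/2$, or $q=0$
and $n=2$. Then $Y(a,S)$ depends only on the number of nodes of each type in
$S$.
\end{lem}
\begin{proof}
Keep $X=X_a$ fixed and let $u$ vary in $U=H^0(E^-L)$. Let $X^\circ$ be the
unramified part of $X$. The connected components of the curve
$\Gamma=(X^\circ\times T)/W$ correspond to the types. Map $\Gamma$ to
$\PP(U^*)$ by sending $(y,s_\alpha)$ to the functional
$u\mapsto(\alpha,u(y))$. If $\chi(u)$ is nodal, its nodes are the points of
$\Gamma$ on the hyperplane defined by $u$.

If $\ell\ge2q+1+n/2$, then $U$ surjects onto the sum of any two fibres of
$E^-L$ by Lemma~\ref{van}, so the map is injective. In the remaining case
$q=0$, $\ell=1$, $M=\langle t\rangle$ and
$E^-L=\mathcal{O}\oplus\mathcal{O}(1)^{r-1}$. There are no nodes of type $t$,
and we discard that component of $\Gamma$. On the others the map is again
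injective: $U$ generates $E^-L$, and the summand $\mathcal{O}(1)^{r-1}$
separates points lying over different points of $\PP^1$.

So the components of $\Gamma$ map birationally onto distinct curves. By the
uniform position lemma \cite[Ch.~III, \S1]{ACGH}, the monodromy group of a
general hyperplane section induces the full symmetric group on the points of
each curve. By biduality the dual varieties are distinct, so a general
hyperplane tangent to one curve of degree $\ge2$ is simply tangent to it and
transverse to the others. The monodromy group thus contains a transposition
supported on that curve. Hence it is the product of the symmetric groups.
\end{proof}

\begin{lem}\label{nielsen}
Let $a$ be nodal with $n$ branch points. Suppose $\ell\ge2q+2+n/2$, or
$q=n=0$.
\renewcommand{\theenumi}{\roman{enumi}}
\begin{enumerate}
\item Let $x,x'\in S$ be distinct nodes of types $t,t'$, and let
$x''\notin S$ be a node of type $tt't$. Replacing $x'$ by $x''$ does not
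change $Y(a,S)$.
\item By such replacements one can arrange that $S$ contains at most $r$ nodes
whose types are represented by a system $\Pi$ of simple reflections of a
reflection subgroup, with $\langle M,\Pi\rangle$ equal to the group $M'$
generated by $M$ and the types of all nodes in $S$.
\end{enumerate}
\end{lem}
\begin{proof}
After $x$ is smoothed, $x'$ and $x''$ have the same type, so (i) follows from
Lemma~\ref{swap}. These replacements do not change $M'$. Consider all sets $S$
which they produce, and all sets $\Pi$ of reflections representing types of
nodes in $S$ such that $\langle M,\Pi\rangle=M'$. Choose a pair $(S,\Pi)$ with
$|\Pi|$ minimal. The elements of $\Pi$ then represent distinct types. By
\eqref{count} there are nodes of every type. Hence any Nielsen transformation
of $\Pi$ leads to another minimal pair: either $S$ already contains a node of
type $tt't$, or we apply (i). Now use \S\ref{weyl}(c).
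\end{proof}

\section{Degeneration of cameral curves}

\begin{block}\label{local}
Fix a component $Y$ of $\A_k$. Let $Y^\circ$ be its nodal part, and let
$n=2(\ell N-k)$ be the number of branch points of its members. Let $\tY$ be
the normalization of the closure of $Y$ in $\A^\heartsuit$. We apply the
notation introduced for points of $\A^\heartsuit$ to points of $\tY$. The
branch divisor of $a\in Y^\circ$ is a subdivisor of the divisor of
$\Delta(a)$, and the variety of such subdivisors is finite over
$\A^\heartsuit$. So the branch divisor extends to a morphism
$b:\tY\to\Sym^nB$.

Let $y\in\tY$ and $p\in B$, and let $m=m(y,p)$ be the multiplicity of $p$ in
$b(y)$. Choose a closed disc $D$ about $p$ which contains no other zero of
$\Delta(y)$, and a branch of $u$ at a point of its boundary. A point of
$Y^\circ$ near $y$ has $m$ branch points in $D$. Their monodromies
$t_1,\ldots,t_m$ have as product the local monodromy $w=w(y,p)$ of $X_y$ at
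$p$. Since $\tY$ is normal, the braid class of this tuple is well defined, and
so is the group
\[
G=G(y,p)=\langle t_1,\ldots,t_m\rangle .
\]
We have $\rk w\le\rk G\le m$. The group $G$ fixes $u(p)$, because for $D$
small and for points near $y$, every continuation of the chosen branch within
$D$ stays close to $u(p)$. Finally
\[
\delta(y)-k=\tfrac12\sum_p\big(m(y,p)-\rk w(y,p)\big).
\]
We say that $y$ \emph{jumps} at $p$ if $m>\rk w$. The points which jump
somewhere form the closed set $J=\{\delta>k\}\subset\tY$.
\end{block}

\begin{lem}\label{bound}
Let $p\in B$, and let $y$ be a general point of an irreducible, locally closed
analytic subvariety $Z\subset\tY$. Put $G=G(y,p)$, and let
$\mathcal{T}\subset E^+L$ be the sheaf of sections whose $V_G$-component has
only positive exponents at $p$. Then $T_yZ\subset H^0(\mathcal{T})$ and
\[
\codim Z\ge\delta(y)-k+\rk G .
\]
If equality holds, then $T_yZ=H^0(\mathcal{T})$.
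\end{lem}
\begin{proof}
If $G\ne1$, then $p$ is a fixed zero of $\Delta$ along $Z$, and $u(p)$ stays
in $V^G$. So \eqref{xi} gives the inclusion. The sheaf $\mathcal{T}$ contains
$E^+L(-p)$ and has colength $\rk G$ in $E^+L$. By Lemma~\ref{van} and
\eqref{dim} we have $h^0(\mathcal{T})=\dim\A-\delta(y)-\rk G$, while
$\dim\tY=\dim\A-k$.
\end{proof}

\begin{block}
Fix $p\in B$. For an irreducible closed $Z\subset\tY$ let $m(Z)$ be the value
of $m(\cdot,p)$ at its general point. The locus where $m(\cdot,p)>m(Z)$ is
locally given in $Z$ by one equation. A \emph{$p$-chain} is a sequence
$\tY=Y_0\supset Y_1\supset\cdots$ in which $Y_{i+1}$ is a component of this
locus in $Y_i$. Thus $\codim Y_i=i$ and $m(Y_i)\ge i$.
\end{block}

\begin{pro}\label{purity}
Every component of $J$ has codimension one in $\tY$.
\end{pro}
\begin{proof}
Suppose some component has codimension at least two. Choose a point $y$ of it
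which lies on no other component, and near which the multiplicities of the
divisor $b$ are constant along $J$. Let $y$ jump at $p$, let $D,m,w,G$ be as
in \S\ref{local}, and put $\rho=\rk G$. Then

\smallskip
(*) \emph{Near $y$ the set $J$ has codimension at least two, and at each of
its points $b|_D$ is a single point of multiplicity $m$.}
\smallskip

Step 1.\; We show that $m=\rk w+2$. Let $F$ be the germ at $y$ of the locus
$b|_D=mp$. All its points have the same $w$ and $G$ at $p$. So $F\subset J$,
and Lemma~\ref{bound} gives
\begin{equation}\label{codimF}
\codim F\ge\rho+1 .
\end{equation}
By (*), $F$ is cut out in $J$ by one equation. Hence near $y$
\begin{equation}\label{codimJ}
\codim J\ge\rho .
\end{equation}
Construct a $p$-chain whose members contain $y$, and stop at the first $Y_j$
whose general point jumps at $p$. This happens at the latest when $m(Y_j)=m$.
Then $j\ge1$, and $Y_j\subset F$ near $y$ by (*). A general point of $Y_{j-1}$
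near $y$ does not jump at $p$, and its local monodromy there is conjugate to
an element of $G$. Therefore
\[
j-1\le m(Y_{j-1})\le\rho .
\]
So equality holds in Lemma~\ref{bound} for $Z=Y_j$, with $\delta-k=1$. This
gives $m=\rk w+2$.

We now replace $y$ by a nearby general point of $Y_j$, and shrink $D$. The
data $m,w,G$ and the statements (*), \eqref{codimF}, \eqref{codimJ} are
preserved, and in addition $T_yY_j=H^0(\mathcal{T})$. By \S\ref{weyl}(a) we
cannot have $\rho=m$. So $\rho=\rk w+1$ or $\rho=\rk w$.

\smallskip
Step 2.\; Suppose $\rho=\rk w+1$. Then $\codim F\ge m$ by \eqref{codimF}, so
there is an irreducible $m$-dimensional germ $Z\subset\tY$ meeting $F$ only at
$y$. For a suitable representative and a small disc $D'\ni p$, the map
$b|_D:Z\to\Sym^mD'$ is finite and surjective. It is an unramified covering
outside a proper analytic subset $\Theta$, which we take to contain the
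nonreduced divisors.

Over a point outside $\Theta$ the local monodromies in $D$ are $m$ reflections
with product $w$. Since $m>\rk w$, by \S\ref{weyl}(b) there is a path in
$\Sym^mD'$ which first braids the $m$ points and then lets two of them with
equal monodromies collide, the others staying apart. We may suppose that it
meets $\Theta$ only at its end. Lift it to $Z$. The lift ends at a point $y'$
for which some $p'\in D'$ has $m(y',p')=2$ and $w(y',p')=1$. Near $y'$ the
coincidence of these two points of $b$ is one equation on $\tY$, and it
defines a hypersurface contained in $J$. This contradicts (*).

\smallskip
Step 3.\; From now on $\rho=\rk w$, so $w$ fixes no nonzero vector of $V_G$.
We attach an elliptic curve to the points near $y$ outside $J$. Choose a
coordinate with $D=\{|z|\le1\}$ and $z(p)=0$, and trivialize $L$ over $D$. Let
$\mathcal{U}$ be a small connected neighbourhood of $y$ on which the zeros of
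$\Delta$ in $D$ satisfy $|z|<1/2$. For $y'\in\mathcal{U}$ the monodromy of the
chosen branch over $D$ takes values in $G$. It defines a $G$-covering of $D$,
which we extend to a $G$-covering $X'(y')$ of $\PP^1$ with $\infty$ as its
only further branch point. Over $|z|\ge1/2$ this covering does not depend on
$y'$.

Let $E^\pm_{y'}$ be the bundles on $\PP^1$ attached to $X'(y')$ and $V_G$. By
(*) and Step~1, the degree of $E^+_{y'}$ is $\rho$ if $y'\in J$ and $\rho+1$
otherwise. Since $H^0(E^-_{y'})=0$, the space
\[
\Omega(y')=H^0(E^+_{y'}\otimes K_{\PP^1})
\]
of equivariant holomorphic $V_G$-valued forms on $X'(y')$ is zero for
$y'\in J$, and is a line for $y'\notin J$. On $|z|\ge1/2$ such a form has an
expansion
\begin{equation}\label{omega}
\omega=\sum_{s>0}\omega_sz^{-s}\,\frac{dz}{z},
\end{equation}
in which no $s$ is an integer. The coefficients with $s<1$ range over a space
of dimension $\rho$. Let $Q$ be the dual of that space.

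For a $G$-covering $X'$ write $H^1(X')$ for $(H^1(X',\CC)\otimes V_G)^G$. If
$y'\notin J$, then $H^1(X'(y'))=\Omega(y')\oplus\overline{\Omega(y')}$ has
dimension two. Integral cohomology and the root lattice of $G$ define in it a
lattice $\Lambda(y')$ of rank two. The coordinates of a nonzero
$\omega\in\Omega(y')$ in a basis of $\Lambda(y')$ span a lattice in $\CC$. Let
$\mathfrak{d}(\omega)=g_2^3-27g_3^2\ne0$ be its discriminant, which is
homogeneous of degree $-12$ in $\omega$. For $\lambda\in Q$ the formula
\[
f_\lambda(y')=\mathfrak{d}(\omega)\,\lambda(\omega)^{12}
\]
therefore defines a holomorphic function on $\mathcal{U}\cap Y^\circ$.

\smallskip
Step 4.\; We claim that \emph{$f_\lambda$ extends holomorphically to
$\mathcal{U}$, that $f_\lambda(y)=0$, and that $\lambda$ vanishes on
$\Omega(y')$ whenever $y'\notin J$ and $f_\lambda(y')=0$.}

On $\mathcal{U}\cap Y^\circ$ the square of the $L^2$-norm $\|\omega\|$ is a
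constant times the covolume of the lattice of $\omega$. Since the discriminant
is a cusp form, $|\mathfrak{d}(\omega)|\,\|\omega\|^{12}$ is bounded. So is
$|\lambda(\omega)|/\|\omega\|$. Hence $f_\lambda$ is bounded, and it extends
because $\mathcal{U}$ is normal.

Let $y_\nu\in Y^\circ$ tend to $y'\in\mathcal{U}$, and let
$\omega_\nu\in\Omega(y_\nu)$ have norm $1$. Away from the zeros of
$\Delta(y')$ a subsequence converges to a square-integrable holomorphic form,
that is, to some $\omega\in\Omega(y')$. If $y'=y$, then $\omega=0$, and so
$f_\lambda(y)=0$.

Suppose $y'\notin J$. Let $\Sigma$ be the part of $X'(y')$ lying outside small
discs about $\infty$ and about the zeros of $\Delta(y')$ in $D$. For large
$\nu$ it is also a part of $X'(y_\nu)$. The natural map
$H^1_c(\Sigma)\to H^1(\Sigma)$ has the two-dimensional image $H^1(X'(y'))$,
and it factors through the two-dimensional space $H^1(X'(y_\nu))$. This
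identifies the two spaces, with their intersection forms. The lattices
$\Lambda(y_\nu)$ lie between two fixed lattices, coming from $H^1_c(\Sigma)$
and $H^1(\Sigma)$, so we may assume they are all equal. The classes of the
$\omega_\nu$ converge to that of $\omega$. As the norm is computed by the
intersection form, $\omega\ne0$. Thus $\mathfrak{d}(\omega_\nu)$ has a nonzero
limit, and $f_\lambda(y')$ is a nonzero multiple of $\lambda(\omega)^{12}$.
The claim is proved.

\smallskip
Step 5.\; Let $\sum_{s>0}u_sz^s$ be the $V_G$-component of $u$ at the point
$y$. By Lemma~\ref{van} we have $H^1(E^+L(-2p))=0$, so
$T_yY_j=H^0(\mathcal{T})$ generates $\mathcal{T}$ at $p$. Hence the
coefficients $u_s$ with $s<1$ are not all constant on $Y_j$, and as $y$ is
general they are not all zero. Thus
\[
\lambda_0(\omega)=\sum_{s<1}(u_s,\omega_s)
\]
is a nonzero element of $Q$. Complete it to a basis
$\lambda_0,\ldots,\lambda_{\rho-1}$. The common zero set of
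$f_{\lambda_1},\ldots,f_{\lambda_{\rho-1}}$ contains $y$ and has codimension
at most $\rho-1$. By \eqref{codimJ} its germ is not contained in $J$. So it
contains a holomorphic arc $y(\tau)$ with $y(0)=y$ and $y(\tau)\notin J$ for
$\tau\ne0$.

The coverings $X'(y(\tau))$ define a normal $G$-covering $\pi$ of the product
of $\PP^1$ and the $\tau$-disc. The sheaf
$\mathcal{E}=(\pi_*\mathcal{O}\otimes V_G)^G$ is reflexive on a smooth
surface, hence locally free. For small $\tau\ne0$ its restriction
$\mathcal{E}_\tau$ is $E^-_{y(\tau)}$, of degree $-\rho-1$. The restriction
$\mathcal{E}_0$ is a subsheaf of $E^-_y$ which agrees with it away from $z=0$.
Since $\deg E^-_y=-\rho$, the colength is one. Therefore
$zE^-_y\subset\mathcal{E}_0$ near $z=0$.

The direct image of $\mathcal{E}^*\otimes K_{\PP^1}$ on the $\tau$-disc is
torsion free of rank one. A generator $\omega(\tau)$ spans $\Omega(y(\tau))$
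for small $\tau\ne0$, and $\omega(0)\ne0$. The form $\omega(0)$ has an
expansion \eqref{omega} valid for all $z\ne0$, and its pairing with $zE^-_y$
is holomorphic at $z=0$. This forces its coefficients with $s>1$ to vanish. By
Step~4 and continuity, $\lambda_i(\omega(0))=0$ for $i\ge1$. Finally, for
$\tau\ne0$ the pairing $(u,\omega(\tau))$, with $u$ taken at $y(\tau)$, is a
holomorphic form on $D$. Its integral over $|z|=1$ vanishes, and in the limit
we get $\lambda_0(\omega(0))=0$. So the coefficients with $s<1$ vanish as
well, and $\omega(0)=0$. This contradiction proves the proposition.
\end{proof}

\begin{thm}\label{frontier}
Let $Y$ be a component of $\A_k$, and let $\overline{Y}$ be its closure in
$\A^\heartsuit$. Then $\overline{Y}-\A_k$ is a union of closures of components
of $\A_{k+1}$. Consequently $\overline{Y}$ is a union of components of strata.
\end{thm}
\begin{proof}
The set $\overline{Y}-\A_k$ is the image of $J$, so by
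Proposition~\ref{purity} its components have codimension $k+1$ in $\A$. At the
general point of such a component $\delta\ge k+1$, and equality holds by
Proposition~\ref{nodal}. The last assertion follows by induction.
\end{proof}

\section{Irreducibility of Severi varieties}

\begin{block}
Let $B=\PP^1$ and $L=\mathcal{O}(\ell)$ with $\ell\ge1$. The monodromy group
of a nodal point is a reflection subgroup $G\subset W$. For each $G$-conjugacy
class $C$ of reflections of $G$ let $n_C$ be the number of branch points with
monodromy in $C$, and put $\un=(n_C)$. Up to conjugation by $W$, the pair
$(G,\un)$ is constant on the nodal part of a component of a stratum. We call
it the \emph{branching data} of the component. Let $r_C$ be the number of
simple reflections of $G$ which lie in $C$.
\end{block}

\begin{thm}\label{main}
Let $W$ be any Weyl group, let $B=\PP^1$ and $\ell\ge1$. The branching data
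define a bijection from the set of irreducible components of the strata $\A_k$
to the set of $W$-conjugacy classes of pairs $(G,\un)$, where $G$ is a
reflection subgroup of $W$, possibly trivial, and the $n_C$ are even numbers
with
\[
2r_C\le n_C\le2\ell\,|C| .
\]
The component with data $(G,\un)$ has codimension
$k=\ell N-\frac12\sum_Cn_C$ in $\A$.
\end{thm}
\begin{proof}
Let $Y$ be a component whose nodal members have $n>0$ branch points. Take
$a\in Y$ and a coordinate $z$ such that $\Delta(a)$ does not vanish at
$\infty$. The points $(\tau^{\ell d_j}a_j(z/\tau))_j$ with $\tau\in\CC^*$ lie
in $Y$. As $\tau\to0$ they tend to $\chi(vz^\ell)$ for some regular vector
$v$. This limit lies in $\A^\heartsuit$, and its normalization is unramified.
So $J\ne\emptyset$. By Theorem~\ref{frontier} and induction on $n$, the
closure of every component contains a component of the stratum $\A_{\ell N}$,
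where $n=0$. That stratum is irreducible, being the image of an open subset of
$V\otimes H^0(L)$.

Fix a nodal point $a=\chi(u)$ of it. Then every component has the form
$Y(a,S)$. Here $M=1$, and there are $\ell$ nodes of type $t$ for each
$t\in T$. By Lemma~\ref{swap}, $Y(a,S)$ depends only on the function
$\mu:T\to\{0,\ldots,\ell\}$ which counts the nodes of each type in $S$. Since
$u$ can be deformed to $gu$ for any $g\in W$, conjugate functions $\mu$ give
the same component. The group $G$ is generated by the support of $\mu$, and
$n_C=2\sum_{t\in C}\mu(t)$. By Lemma~\ref{nielsen}(ii) we may suppose
$\mu\ge1$ on a system $\Pi$ of simple reflections of $G$. As all such systems
are conjugate in $G$, we may fix $\Pi$ in advance. This shows that the pairs
$(G,\un)$ which occur are exactly those listed.

It remains to see that two functions $\mu$ which are $\ge1$ on $\Pi$ and have
the same data $(G,\un)$ give the same component. Make each class $C$ into a
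connected graph by joining $t$ to $sts$ for $s\in\Pi$. Reserve one unit of
$\mu$ at each element of $\Pi$, and regard the other units as tokens. A vertex
holds at most $\ell-1$ tokens if it lies in $\Pi$, and at most $\ell$
otherwise. By Lemma~\ref{nielsen}(i), moving a token along an edge to a vertex
with free room does not change the component. On a connected graph whose
vertices all have positive capacity, such moves connect any two distributions
of the same number of tokens. This settles the case $\ell\ge2$.

If $\ell=1$, delete the vertices in $\Pi$, and join any two neighbours of a
deleted vertex. Distinct elements of $\Pi$ are never adjacent, so the new
graph on $C-\Pi$ is connected or empty. A token can be moved along a new edge
from $t$ to $t'$ through $\sigma\in\Pi$: first move the reserved unit from
$\sigma$ to $t'$, then move the token from $t$ to $\sigma$. Both moves use
only elements of $\Pi-\{\sigma\}$, whose reserved units are in place. We
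conclude as before.
\end{proof}

\begin{block}
For any $B$, let now $\un=(n_C)$ be a collection of even numbers indexed by
the conjugacy classes of reflections of $W$. Let $\Hu(\un)$ be the Hurwitz
space of connected $W$-coverings of $B$ which have $n_C$ branch points with
monodromy in $C$ for each $C$, and no others. The \emph{Severi variety}
$\Sev(\un)$ is the set of nodal $a\in\A$ with $X_a\in\Hu(\un)$. It
parametrizes the irreducible nodal cameral curves with branching data $\un$.
By \S\ref{smoothing} it is smooth of codimension $\ell N-\frac12\sum n_C$, and
it is empty unless $n_C\le2\ell\,|C|$ for all $C$. Taking $G=W$ in the theorem
we obtain the following.
\end{block}

\begin{cor}\label{irr}
Let $B=\PP^1$ and $\ell\ge1$. Then $\Sev(\un)$ is irreducible if
$2r_C\le n_C\le2\ell\,|C|$ for all $C$, and it is empty otherwise.
\end{cor}

A general projective transformation, followed by the removal of the term in
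$y^{d-1}$, turns any nodal plane curve of degree $d$ into a nodal point of
$\A$ for $W=S_d$ and $\ell=1$. So the corollary contains Harris' theorem. For
$R$ of type $A$, $D$ or $E$ it is also a statement about threefolds. Indeed
$V/W$ is the base of the semiuniversal deformation of the corresponding simple
surface singularity \cite{Sl}, so a nodal $a$ defines a threefold fibred over
$\PP^1$ with one ordinary double point for each node. Those with $k$ double
points and monodromy group $W$ form one irreducible family for every
$k\le\ell N-r$. For $E_8$ this range is $k\le120\ell-8$.

\begin{block}\label{stab}
We turn to a base curve of arbitrary genus. Inserting two nearby branch points
with monodromies $(t,t)$, where $t\in C$, defines a map
\[
\sigma_C:\pi_0\Hu(\un)\longrightarrow\pi_0\Hu(\un+2C).
\]
It does not depend on any choice, because carrying the pair around a loop
conjugates $t$ by the monodromy of the loop, and the covering is connected.
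The argument for part (ii) of the next lemma is the one used for $S_d$ in
\cite{GHS}.
\end{block}

\begin{lem}\label{hurwitz}
\renewcommand{\theenumi}{\roman{enumi}}
\begin{enumerate}
\item The map $\sigma_C$ is surjective if $n_C\ge3r$.
\item The space $\Hu(\un)$ is connected if $n_C\ge3r+2$ for all $C$.
\item There is an even number $\nu\ge3r+2$, depending only on $W$ and $q$,
such that $\sigma_C$ is bijective whenever $n_C\ge\nu$.
\end{enumerate}
\end{lem}
\begin{proof}
Cut $B$ into a polygon along loops $\gamma_1,\ldots,\gamma_{2q}$ through a
base point. Take a connected covering with at least $3r+2$ branch points of
class $C$. By \S\ref{weyl}(b), braid moves in the polygon produce at least
$r+1$ pairs $(t,t)$ with $t\in C$. Nielsen transformations of such pairs are
realized by braid moves \cite[Lemma 1.9]{Ka}. A simple system has at most $r$
elements, so by \S\ref{weyl}(c) we can make two pairs equal. Removing one of
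them leaves a connected covering. This proves (i).

As in \S\ref{stab}, the removable pair can be placed next to $\gamma_i$ and
given any monodromy $t\in C$, without changing the monodromy along any
$\gamma_j$. Pushing one of its two points across $\gamma_i$ multiplies the
monodromy along $\gamma_i$ by $t$ and leaves the other $\gamma_j$ unaffected.
Under the hypothesis of (ii) this can be repeated with every class, until all
$\gamma_i$ have trivial monodromy. The local monodromies then generate $W$ and
have product $1$, so (ii) follows from \S\ref{weyl}(d).

If (iii) failed, there would be a class $C$ and a sequence of data $\un$, with
$n_C$ strictly increasing, at each of which $\sigma_C$ is surjective but not
injective. Pass to a subsequence in which each entry is either constant, or
increasing and $\ge3r$. By (i) the finite numbers $|\pi_0\Hu(\un)|$ then
decrease strictly along the sequence, which is absurd.
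\end{proof}

\begin{lem}\label{exists}
Suppose $\ell\ge2q+r+1$, and let $Y$ be a component of a stratum whose nodal
members have $n>r$ branch points. Then $J\ne\emptyset$.
\end{lem}
\begin{proof}
Let $\widehat{Y}$ be the normalization of the closure of $Y$ in $\A$. We first
show that $\widehat{Y}-\tY$ has codimension at least $r+2$. Let
$a\notin\A^\heartsuit$ be a limit of points of $Y^\circ$. Passing to a
subsequence, we may suppose that the branch divisors converge, that the
coverings are constant outside small discs about the limit points, and that
the sections $u$ converge. Thus $a=\chi(u)$ with $u\in H^0(E^-L)$ on a
covering $X$ with $n(X)\le n$. Moreover $(\alpha,u)=0$ on some component of
$X$, for some root $\alpha$. Such pairs $(X,u)$ fall into countably many
families of the kind considered in \S\ref{tangent}. Along each of them
$(\alpha,\xi)=0$ on that component. By Lemma~\ref{van}, evaluation at $r+2$
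points shows that this imposes at least $r+2$ conditions on $H^0(E^+L)$, a
space of dimension at most $\dim Y$. The assertion follows.

Suppose $J=\emptyset$, and let $Y_i$ be the last member of a maximal
$p$-chain. At its general point
\[
i\le m(Y_i)=\rk w\le\rk G\le i
\]
by Lemma~\ref{bound}. So $m(Y_i)=i\le r$, and the tangent space of $Y_i$ is
$H^0(\mathcal{T})$. By maximality $b-ip$ maps $Y_i$ to the affine variety
$\Sym^{n-i}(B-p)$. This map is invariant under the action
$a\mapsto(\tau^{d_j}a_j)$ of $\CC^*$, which has positive weights. The
complement of $Y_i$ in its closure in $\widehat{Y}$ has codimension at least
two. So invariant regular functions on $Y_i$ extend to the normalization of
that closure, and are constant. Hence $b$ is constant on $Y_i$.

Since $n>i$ and $J=\emptyset$, there is a branch point $x\ne p$. By
\S\ref{tangent} all tangent vectors to $Y_i$ lie in $E^-L$ near $x$. But
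$H^0(\mathcal{T})$ contains $H^0(E^+L(-p))$, which generates $E^+L$ at $x$.
This is a contradiction.
\end{proof}

\begin{thm}\label{genus}
Let $B$ have any genus $q$, and let $W$ be a Weyl group of rank $r$ with
$\kappa$ conjugacy classes of reflections. Suppose $n_C\le2\ell\,|C|$ for all
$C$.
\renewcommand{\theenumi}{\roman{enumi}}
\begin{enumerate}
\item There is a number $\ell_0$, depending only on $W$ and $q$, such that for
$\ell\ge\ell_0$ the map $\Sev(\un)\to\Hu(\un)$ induces a bijection on
connected components. If $R$ is irreducible and simply laced, one may take
$\ell_0=2q+2+\lceil3r/2\rceil$.
\item If $\ell\ge2q+1+\kappa(\lceil3r/2\rceil+1)$ and $n_C\ge3r+2$ for all
$C$, then $\Sev(\un)$ is irreducible.
\end{enumerate}
\end{thm}
\begin{proof}
Let $\nu\ge3r+2$ be even, suppose $\ell\ge2q+1+\kappa\nu/2$, and put
$n'_C=\min(n_C,\nu)$.

For the coverings in $\Hu(\un')$ the bundle $E^-L$ is globally generated and
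has no $H^1$, by Lemma~\ref{van}. So over each local universal family the
pairs $(X,u)$ form a vector bundle. Its dimension is that of the stratum to
which $\chi$ maps its general point, and this map has finite fibres over
$\A^\heartsuit$. By Proposition~\ref{nodal}, $\chi(u)$ is nodal outside a
proper analytic subset. Hence $\pi_0\Sev(\un')=\pi_0\Hu(\un')$.

A point of $\Sev(\un')$ has at least $(n_C-n'_C)/2$ nodes of type $C$, by
\eqref{count}. Smoothing that many nodes of each type defines, by
Lemma~\ref{swap}, a map
\[
\phi:\pi_0\Hu(\un')=\pi_0\Sev(\un')\longrightarrow\pi_0\Sev(\un).
\]
We claim that $\phi$ is surjective. By Lemma~\ref{exists} and
Theorem~\ref{frontier}, any component of $\Sev(\un)$ is the nodal part of some
$Y(a,S)$, where $a$ has at most $r$ branch points. By
Lemma~\ref{nielsen}(ii) we may suppose that smoothing at most $r$ of the nodes
in $S$ already gives a connected covering. That covering has at most
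$3r\le\nu$ branch points. Smoothing further nodes of $S$ we reach a point of
$\Sev(\un')$, and the claim follows.

Taking the least possible $\nu$, we deduce (ii) from
Lemma~\ref{hurwitz}(ii). For (i) take $\nu$ as in Lemma~\ref{hurwitz}(iii).
The composition of $\phi$ with $\pi_0\Sev(\un)\to\pi_0\Hu(\un)$ is then a
composition of bijective maps $\sigma_C$. Since $\phi$ is surjective, both
maps are bijective. If $\kappa=1$, the least even $\nu\ge3r+2$ has the
required property by Lemma~\ref{hurwitz}(ii), and it gives the stated value of
$\ell_0$.
\end{proof}

\end{document}
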